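\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\Vv}{\mathbf{V}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\nsep}{n_{\mathrm{sep}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Optimality of Separate Decoding for Noisy Group Testing \\ among Bounded-Depth Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In group testing, one seeks $k$ defective items among $p$ from the outcomes of pooled tests. For the standard random designs, no efficient algorithm is known that uses fewer tests than separate decoding of items, although exhaustive search saves a factor $\log 2$. In this paper, we prove without any complexity assumption that separate decoding is exactly optimal among bounded-depth circuits. Below its threshold, no circuit of depth $d$ and size $\min\{p^{\eta k},\exp(p^{\eta/(d+1)})\}$ recovers a given positive fraction of the defectives, where $\eta>0$ is a constant. In particular, polynomial size requires depth $\Omega(\log p/\log\log p)$, and at low sparsity levels the size needed in constant depth jumps at the threshold from $p^{O(1)}$ to $p^{\Omega(k)}$, the order of exhaustive search. The result covers Bernoulli, constant column weight and near-constant column weight designs, all sparsity exponents, and every finite-output noise model that depends on the number of defectives in the test and gives separate decoding a positive rate. It remains true when the decoder may process the outcomes and each column arbitrarily, and is told a small constant fraction of the $k\log\frac pk$ nats that it is looking for. The same method gives the sharp bounded-depth threshold for sparse linear regression.
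\end{abstract}

\section{Introduction}

Group testing asks for an unknown set $S\subseteq\{1,\dotsc,p\}$ of $k$ defective items, given the outcomes of $n$ tests on pools of items \cite{Dor43,AJS}. Without noise, a test is positive precisely when its pool meets $S$. We study the non-adaptive problem, where the pools are fixed in advance and form the rows of a matrix $\Xv\in\{0,1\}^{n\times p}$.

For the random designs in common use, two thresholds are known. Exhaustive search recovers almost all of $S$ from about $k\log_2\frac pk$ noiseless tests \cite{SC16}. Scarlett and Cevher \cite{SC18} showed that the rule of Malyutov and Mateev \cite{MM80}, which looks at one column at a time, does so with a factor $\frac1{\log2}$ more tests, and that the same factor appears under symmetric noise.\footnote{Logarithms are natural unless a base is shown.} No efficient decoder for these designs is known to do better, and whether the gap is inherent has been debated since \cite{AJS,IZ21,CGHWZ22,LZ24}.

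In this paper, we settle the question for circuits of bounded depth. We show that the threshold of separate decoding is the threshold of the entire class, for general noise models and all sparsity exponents. We first describe the setup and the class, and then turn to earlier work and to our results.

\subsection{Problem Setup} \label{sec:setup}

Asymptotic notation refers to $p\to\infty$, with $k\to\infty$ and $k\le p^\theta$ for a fixed $\theta<1$. The set $S$ is uniform among the $k$-subsets of $\{1,\dotsc,p\}$. The columns $\Xv_1,\dotsc,\Xv_p$ of $\Xv$ are i.i.d.~with some law $\mu$, independently of $S$, and $n=O(k\log p)$. Given $(S,\Xv)$, the entries of the outcome vector $\Yv$ are independent with
\begin{equation}
Y^{(i)}\sim W\Big(\cdot\,\Big|\,\sum_{j\in S}X_j^{(i)}\Big),
\end{equation}
where $W$ is a fixed channel from $\{0,1,2,\dotsc\}$ to a finite alphabet. Special cases are the noiseless model and the {\em symmetric noise model}, which flips each noiseless outcome with probability $\rho\in(0,\frac12)$.

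Write $\Po(\cdot\,;x)$ for the Poisson mass function with mean $x$. We call the design {\em homogeneous with parameter $\nu>0$} if
\begin{equation}
\mu(\xv)\le A\prod_{i=1}^n\Po(x^{(i)};q)\quad\text{for all }\xv,\qquad\text{where }kq\to\nu\text{ and }A=p^{o(1)}. \label{eq:hom}
\end{equation}
The Bernoulli, constant column weight and near-constant column weight designs are all homogeneous (see the Appendix). Define
\begin{equation}
w_c(y;x)=\sum_{i\ge0}\Po(i;x)W(y|c+i),\qquad P_0=w_0(\cdot\,;\nu),\qquad P_1=w_1(\cdot\,;\nu).
\end{equation}
For the above designs, $P_0$ is the limiting law of an outcome, and $P_1$ is its limiting law when a specified defective is in the pool. Symbols with $P_0(y)=0$ never occur and are deleted. We assume that $D:=D(P_1\|P_0)$ is positive, and set
\begin{equation}
\nsep=\frac{k\log\frac pk}{\nu D}. \label{eq:nsep}
\end{equation}
This is the threshold of \cite{SC18} for separate decoding with a small fraction of errors.

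Our achievability results concern {\em partial recovery}, meaning that the estimate $\hat S$ satisfies $|\hat S\triangle S|\le\alpha k$ for an arbitrarily small constant $\alpha$. Our converse rules out much less demanding {\em weak recovery}, which is the event
\begin{equation}
\Wc=\big\{|\hat S|\le Lk,\ |\hat S\cap S|\ge\alpha k\big\}
\end{equation}
for an arbitrarily small constant $\alpha\in(0,1]$ and an arbitrarily large constant $L\ge1$.

\subsection{Bounded-Depth Decoders} \label{sec:decoders}

A {\em circuit} is built from AND and OR gates of unbounded fan-in, and any wire may be negated. Each of its {\em leaves} is a bit $\phi(\Xv_j)$, where $\phi$ is an arbitrary function of one column. It has $p$ output wires $\hat\beta_1,\dotsc,\hat\beta_p$, and returns $\hat S=\{j:\hat\beta_j=1\}$. Its {\em size} is the number of wires, and its {\em depth} is the largest number of gates on a path.

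An {\em $(s,d,a)$-decoder} receives $a$ bits of advice, which may be any function of $(S,\Xv,\Yv)$. It then chooses a circuit of size at most $s$ and depth at most $d$, as an arbitrary function of $\Yv$ and the advice, and evaluates it on $\Xv$. We call the decoder {\em $\eta$-shallow} if
\begin{equation}
s\le p^{\eta k},\qquad a\le\eta k\log p,\qquad\big(\log(s+p)\big)^{d+1}\le p^\eta. \label{eq:shallow}
\end{equation}
Randomized decoders are covered by fixing their random seed.

Separate decoding of items, i.e., any rule $\hat\beta_j=\phi_j(\Xv_j,\Yv)$, is the case $d=a=0$. The class also contains every {\em ordinary} circuit of the given size and depth, whose inputs are the bits of $(\Xv,\Yv)$. Examples are COMP and DD \cite{ABJ14}, and any constant number of rounds in which items and tests update their labels from polylogarithmically bounded counts. Up to $a$ gates of any type and fan-in, such as majority gates, can be added, since their values can be supplied as advice.

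\subsection{Related Work}

{\bf Information-theoretic limits and practical algorithms.} For $k=\Theta(p^\theta)$ and Bernoulli testing with $\nu=\log2$, partial recovery is possible with $\frac{k\log(p/k)}{\log2-H_2(\rho)}(1+o(1))$ tests, where $H_2$ is the binary entropy and $\rho=0$ is allowed \cite{SC16}. Scarlett and Cevher \cite{SC18} attained \eqref{eq:nsep} efficiently, and proved a matching converse for the mean number of errors of separate decoders. Polynomial-time decoders reach the information-theoretic limit under spatially coupled designs \cite{CGHL21,CHHK24}, which are not homogeneous.

{\bf Evidence for a computational gap.} For noiseless Bernoulli testing, Iliopoulos and Zadik \cite{IZ21} suggested that local search might close the gap, and Lovig and Zadik \cite{LZ24} later proved lower bounds for a class of such Markov chains. The closest work on group testing is that of Coja-Oghlan {\em et al.}~\cite{CGHWZ22}. They found the threshold of low-degree polynomials for a related noiseless {\em detection} problem, under both the Bernoulli and constant column designs. That threshold exceeds the information-theoretic recovery threshold only for small $\theta$. We are not aware of a previous circuit lower bound for group testing.

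{\bf Average-case circuit lower bounds.} Our converse builds on Rossman's method for the $k$-clique problem \cite{Ros08} (see also \cite{LRR17}). There, gates are expanded to fan-in two, and one argues that no gate responds to a medium-sized piece of the planted object. To bound the probability of such a response, we use Tal's sharp form \cite{Tal17} of the Fourier tail bound of Linial, Mansour and Nisan \cite{LMN93}. These two tools were also combined by Chukhin \cite{Chu26} for hypercliques and orthogonal vectors, and his work is the closest to ours in technique; see \cite{XOR26} for planted $k$-XOR and $k$-SUM. By a different route, Gamarnik, Mossel and Zadik \cite{GMZ23} showed that bounded-depth circuits cannot reach certain all-or-nothing thresholds in estimation.

\subsection{Contributions}

Our main result (Theorem \ref{thm:main}) is that $\eta$-shallow decoders fail at weak recovery when $n\le(1-\epsilon)\nsep$, under every homogeneous design. Together with Theorem \ref{thm:ach}, this identifies $\nsep$ as the sharp threshold for bounded depth. Table \ref{tab} lists the two standard cases.

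\begin{table}[h]
\centering
\caption{Thresholds on $n/(k\log\frac pk)$ for partial recovery with $\nu=\log2$.}
\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
 & Unrestricted decoders \cite{SC16} & Shallow decoders (this paper)\\ \hline
Noiseless & $1/\log2$ & $1/(\log2)^2$\\
Symmetric noise & $1/(\log2-H_2(\rho))$ & $1/\big((\log2)(\log2-H_2(\rho))\big)$
\end{tabular}
\end{table}

Several features deserve mention:
\begin{itemize}
\item The bound is unconditional, it concerns recovery itself, and its constant is exact for every $\theta<1$. It extends the converse of \cite{SC18} from depth zero to depth of order $\log p/\log\log p$.
\item For fixed $d$ and small $\theta$, the last condition in \eqref{eq:shallow} follows from the first. The resulting size bound $p^{\Omega(k)}$ matches exhaustive search up to the constant in the exponent. The permitted advice also has the best possible order, since $k\lceil\log_2p\rceil$ bits describe $S$.
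\item Bounded depth alone does not cause the gap. With a design that is not homogeneous, constant depth and polynomial size reach the noiseless information-theoretic limit (Proposition \ref{prop:blocks}).
\item The proof needs only a bound on the information density of small sets of defectives (Theorem \ref{thm:asymp}), so it applies to other support recovery problems.
\end{itemize}
Two steps adapt Rossman's method to our setting. The first is a change of measure on subsets of $S$ of size linear in $k$. At this scale it does not matter that a few defectives are individually easy to spot, and the exact constant emerges. The second is a simultaneous influence bound for all possible output lists, which yields a statement about recovery.

We do not prove hardness for all polynomial-time decoders, which would imply $\mathrm P\ne\mathrm{NP}$. In particular, our class is not claimed to contain linear programming, or algorithms that rely on more than $a$ bits of exact sums over large pools.

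Section \ref{sec:ach} contains the achievability results and Section \ref{sec:conv} the converse. The two can be read independently.

\section{Achievability Results} \label{sec:ach}

For Bernoulli testing, the threshold in the next theorem is due to \cite{SC18}. We give a proof that covers all homogeneous designs and produces an ordinary circuit. Here and in Section \ref{sec:apps}, we write
\begin{equation}
\Lambda(y)=\frac{P_1(y)}{P_0(y)},\qquad\psi(\lambda)=\sum_{y:P_1(y)>0}P_1(y)\Lambda(y)^\lambda-1, \label{eq:psi}
\end{equation}
so that $\psi(\lambda)=\lambda D+O(\lambda^2)$ as $\lambda\to0$. Note also that $w_c(y;x)$ is smooth in $x$, with derivative $w_{c+1}-w_c$.

\begin{thm} \label{thm:ach} {\em (Separate decoding in constant depth)}
Fix $\epsilon,\alpha\in(0,1)$. Under a homogeneous design with $n\ge(1+\epsilon)\nsep$, there is an ordinary circuit of constant depth and size $p^{O(1)}$ such that $\PP[|\hat S\triangle S|>\alpha k]\to0$.
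\end{thm}
\begin{proof}
Let $Z_j=\sum_{i:X_j^{(i)}=1}\log\Lambda(Y^{(i)})$ and $\gamma=(1+\frac\epsilon2)\log\frac pk$. Declare $j$ defective if $Z_j>\gamma$ and $\Xv_j$ has weight at most $\log^2p$. This rule depends only on how many tests containing $j$ have each outcome, with the counts capped at $\log^2p+1$. Such counts have circuits of constant depth and polynomial size \cite{FKPS85}, and take polylogarithmically many joint values. Hence the rule has such a circuit too.

{\em False positives.} If the defective columns had i.i.d.~Poisson entries with mean $q$, the variables $\Lambda(Y^{(i)})$ would be i.i.d.~and bounded, with mean $1+o(1)$. By \eqref{eq:hom} and Hoeffding's inequality, for each fixed $\xi>0$, we therefore have $\sum_i(\Lambda(Y^{(i)})-1)\le\xi n$ except with probability $A^ke^{-\Omega(n)}=o(1)$. On this event, for $j\notin S$,
\begin{equation}
\PP[Z_j>\gamma\,|\,S,\Yv]\le e^{-\gamma}A\exp\Big(q\sum_i(\Lambda(Y^{(i)})-1)\Big)\le e^{-\gamma}Ae^{\xi nq}.
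\end{equation}
Since $nq=O(\log p)$, this is $o(k/p)$ for small $\xi$. There are thus $o(k)$ false positives with high probability.

{\em False negatives.} By \eqref{eq:hom}, a column has weight above $\log^2p$ with probability $o(1)$, so the weight condition removes $o(k)$ defectives. Now let $J\subseteq S$ have size $r=\lceil\tau k\rceil$, put $m=rq$, and let $\lambda\in(0,1)$. By \eqref{eq:hom},
\begin{equation}
\EE\Big[e^{-\lambda\sum_{j\in J}Z_j}\Big]\le A^k\Psi^n,\qquad\Psi=\sum_{c\ge0}\Po(c;m)\sum_yw_c(y;kq-m)\Lambda(y)^{-\lambda c},
\end{equation}
where terms with $w_c=0$ are omitted and $\Lambda^0=1$. The inner sum is $1$ for $c=0$, is $1+\psi(-\lambda)+O(m)+o(1)$ for $c=1$, and is $e^{O(c)}$ in general. Hence $\Psi=1+m\psi(-\lambda)+O(m^2)+o(1)$. Taking first $\lambda$ and then $\tau\le\alpha/2$ small gives $\Psi\le1-(1-\frac\epsilon8)\lambda Dm+o(1)$. As $nqD\ge(1+\epsilon-o(1))\log\frac pk$, Markov's inequality yields
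\begin{equation}
\PP\Big[\sum_{j\in J}Z_j\le r\gamma\Big]\le p^{o(k)}(k/p)^{\lambda r\epsilon/4}=p^{-\Omega(k)}.
\end{equation}
By a union bound over at most $2^k$ sets $J$, with high probability fewer than $r$ defectives have $Z_j\le\gamma$.
\end{proof}

The following simple observation shows that the converse must use some property of the design. It splits the problem into instances with $O(1)$ defectives, the regime of the classical theory \cite{Mal78}.

\begin{prop} \label{prop:blocks} {\em (A design without a gap)}
Fix $\epsilon,\alpha>0$. In the noiseless model, there is a design with $n\le(1+\epsilon)k\log_2\frac pk$ tests and an ordinary circuit of constant depth and polynomial size such that $\EE|\hat S\triangle S|\le\alpha k$ for large $p$.
\end{prop}
\begin{proof}
Fix a small $\xi>0$ and a large integer $k_0$. Split the items evenly into $\lceil k/((1-\xi)k_0)\rceil$ blocks. Give each block its own $\lceil(1+\xi)k_0\log_2\frac pk\rceil$ Bernoulli tests with inclusion probability $1-2^{-1/k_0}$. In each block, output the first set of size at most $k_0$ that is consistent with the outcomes, listing smaller sets first, and output nothing if there is none. This takes constant depth and size $p^{O(k_0)}$.

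Suppose that a block has $k'\le k_0$ defectives. A set of size at most $k'$ with $\ell\ge1$ non-defectives is contradicted by a given test with probability at least $2\cdot2^{-k'/k_0}(1-2^{-\ell/k_0})\ge1-2^{-\ell/k_0}$. There are $O((p/k)^\ell)$ such sets, and each survives with probability at most $(k/p)^{(1+\xi)\ell}$. Each proper subset of the defectives is contradicted by a given test with constant probability. The block is thus decoded correctly with probability $1-o(1)$.

Finally, $k'$ has mean at most $(1-\xi)k_0$ and variance at most $k_0$. By the Cauchy--Schwarz and Chebyshev inequalities, the case $k'>k_0$ contributes at most $2\EE[k'\ind\{k'>k_0\}]=O(\sqrt{k_0}/\xi)$ errors per block on average. The total is $O(k/(\xi\sqrt{k_0}))+o(k)$.
\end{proof}

\section{Converse Results} \label{sec:conv}

We first prove a non-asymptotic bound in terms of information densities, then give its asymptotic form, and finally evaluate it for specific models.

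\subsection{Additional Notation and Auxiliary Results} \label{sec:notation}

Until Section \ref{sec:apps}, we work in a more general model with no restriction on $n$. The set $S$ is uniform, and the columns are i.i.d.~with an arbitrary law $\mu$, independently of $S$. The law of $\Yv$ given $(S,\Xv)$ is a symmetric function of the $k$ columns $(\Xv_j)_{j\in S}$.

For $J\subseteq S$ with $|J|=r$, let $P^{(r)}(\yv|\xv_J)$ be the conditional density of $\Yv$ given $\Xv_J=(\Xv_j)_{j\in J}$, with the other defective columns averaged out. Given a positive reference probability density $Q$, the {\em information density} of $J$ is
\begin{equation}
\imath_J=\log\frac{P^{(r)}(\Yv|\Xv_J)}{Q(\Yv)}.
\end{equation}

For two matrices $\Uv,\Vv$ and a set $I$ of items, let $\Uv^I$ have the columns of $\Vv$ in $I$ and those of $\Uv$ elsewhere. For a function $g$ of a matrix, define
\begin{equation}
\partial_Jg=\sum_{I\subseteq J}(-1)^{|J\setminus I|}g(\Uv^I),\qquad\text{so that}\qquad g(\Uv^I)=\sum_{J\subseteq I}\partial_Jg. \label{eq:mobius}
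\end{equation}
The numbers $\partial_Jg$ are the coefficients of the multilinear polynomial that represents $I\mapsto g(\Uv^I)$ in the indicator variables of $I$. Importantly, $\partial_Jg$ depends on $\Vv$ only through $\Vv_J$.

We use one external result. For $f:\{-1,1\}^p\to\mathbb R$, let $\hat f(T)$ denote its Fourier coefficients under the uniform measure.

\begin{lem} \label{lem:tal} {\em (Fourier tails \cite{Tal17})}
There is an absolute constant $c_0\ge2$ with the following property. If $f:\{-1,1\}^p\to\{0,1\}$ is computed by an AND/OR/NOT circuit of size at most $s\ge2$ and depth at most $d\ge1$, then for all integers $\ell\ge1$,
\begin{equation}
\sum_{|T|\ge\ell}\hat f(T)^2\le\exp\big(-\ell/(c_0\log s)^d\big).
\end{equation}
\end{lem}

This is a weakening of Tal's bound $2\cdot2^{-\ell/O(\log s)^{d-1}}$ for the $\pm1$-valued function $1-2f$. In the rest of the section, for a given $(s,d,a)$-decoder, we put
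\begin{equation}
b=\big(c_0\log(s+p)\big)^{d+1}.
\end{equation}

\begin{lem} \label{lem:infl} {\em (Influences of disjoint events)}
Let $\Uv$ and $\Vv$ be independent, each with i.i.d.~columns of law $\mu$. Let $g_1,\dotsc,g_M$ be $\{0,1\}$-valued functions of a matrix with $\sum_ig_i\le1$, each computed by a circuit of size at most $s+p$ and depth at most $d+1$. For every integer $r\ge0$ and every $0<z\le\frac1{2b}$,
\begin{equation}
\sum_{i=1}^M\sum_{|J|=r}\PP[\partial_Jg_i\ne0]\le2M^{bz}\Big(\frac4z\Big)^r.
\end{equation}
\end{lem}
\begin{proof}
For fixed $(\Uv,\Vv)$ and $\chi\in\{-1,1\}^p$, let $f_i(\chi)=g_i(\Uv^{\{j:\chi_j=-1\}})$. Each leaf becomes a constant or a literal in one $\chi_j$, so Lemma \ref{lem:tal} applies to $f_i$. Put $\pi(T)=\sum_i\hat f_i(T)^2$. By Parseval's identity and $\sum_if_i\le1$, the total mass of $\pi$ is at most one. By Lemma \ref{lem:tal}, its mass on $\{|T|>\ell\}$ is at most $Me^{-\ell/b}$ for every real $\ell\ge0$. Splitting the following integral at $\ell=b\log M$ gives
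\begin{equation}
\sum_T\pi(T)e^{z|T|}\le1+\int_0^\infty ze^{z\ell}\min\{1,Me^{-\ell/b}\}\,d\ell=\frac{M^{bz}}{1-bz}\le2M^{bz}. \label{eq:mgf}
\end{equation}

Let $|J|=r$, and fix $\chi$ outside $J$. The alternating sum of $f_i$ over the $2^r$ values of $\chi_J$ equals
\begin{equation}
\pm2^r\sum_{T\supseteq J}\hat f_i(T)\prod_{j\in T\setminus J}\chi_j.
\end{equation}
Over the randomness of $(\Uv,\Vv)$, this sum has the law of $\partial_Jg_i$, because exchanging $\Uv_j$ and $\Vv_j$ for any $j\notin J$ preserves their joint law. Squaring, and averaging over $\chi$, we get $\EE[(\partial_Jg_i)^2]=4^r\,\EE\sum_{T\supseteq J}\hat f_i(T)^2$. Since $\partial_Jg_i$ is an integer, it follows that
\begin{equation}
\sum_i\sum_{|J|=r}\PP[\partial_Jg_i\ne0]\le4^r\,\EE\sum_T\binom{|T|}r\pi(T).
\end{equation}
Now apply $\binom{|T|}r\le z^{-r}e^{z|T|}$ and \eqref{eq:mgf}.
\end{proof}

\subsection{Initial Non-Asymptotic Bound}

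The idea is to replace the defective columns by fresh ones and then put any subset of them back. We show that every wire of the circuit is a low-degree polynomial in the indicator variables of this subset. The final output is then already produced at some small subset, and a small subset reveals too little about $S$.

\begin{thm} \label{thm:nonasymp} {\em (Non-asymptotic converse)}
Consider an $(s,d,a)$-decoder in the model of Section \ref{sec:notation}. Let $t,u,v$ be positive integers, let $h\ge0$ and $0<z\le\min\{\frac18,\frac1{2b}\}$, and put $M=(p+1)^u$. Define the event
\begin{equation}
\Gc=\Big\{\imath_J\le h+|J|\log\frac{z^2p}k\ \text{ for all }J\subseteq S\text{ with }|J|\le2t\Big\}.
\end{equation}
Then
\begin{equation}
\PP\big[|\hat S|\le u,\ |\hat S\cap S|\ge2v\big]\le\PP[\Gc^c]+2^{a+2}e^h\bigg[(s+pM)(4z)^t+M^{bz}\Big((4z)^v+\Big(\frac{euk}{vp}\Big)^v\Big)\bigg]. \label{eq:nonasymp}
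\end{equation}
\end{thm}
\begin{proof}
We bound the probability that $\Gc$ holds together with the event on the left. A union bound over the $2^a$ advice strings reduces this to a fixed string, so we may assume that the circuit depends on $\Yv$ only.

{\em Step 1 (Change of measure).} Obtain $\Uv$ from $\Xv$ by replacing the columns in $S$ with independent samples from $\mu$, and take $\Vv=\Xv$ in \eqref{eq:mobius}. Then $\Uv^S=\Xv$. Moreover, $\Uv$ has i.i.d.~columns and is independent of $(S,\Xv_S,\Yv)$.

Fix a set $J$ of $r\le\min\{2t,k\}$ items, and condition on $J\subseteq S$, which has probability at most $(k/p)^r$. By the symmetry of the model, $\Uv$, $S$ and $(\Xv_J,\Yv)$ are then independent, and the last pair has law $\mu^r\times P^{(r)}$. Let $\bar\EE_J$ denote expectation when $P^{(r)}$ is replaced by $Q$. Thus, under $\bar\EE_J$, all four of $\Uv$, $S$, $\Xv_J$ and $\Yv$ are independent, and $S$ is a uniform $k$-set containing $J$. On $\Gc$, the likelihood ratio $e^{\imath_J}$ is at most $e^h(z^2p/k)^r$. Hence every non-negative function $F=F(\Uv,S,\Xv_J,\Yv)$ satisfies
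\begin{equation}
\EE\big[\ind\{J\subseteq S\}\ind_\Gc\,F\big]\le e^hz^{2r}\,\bar\EE_J[F]. \label{eq:com}
\end{equation}
Under $\bar\EE_J$ and given $\Yv$, the circuit is fixed and $(\Uv,\Xv_J)$ has the law of $(\Uv,\Vv_J)$ in Lemma \ref{lem:infl}.

{\em Step 2 (All wires have low degree).} For each of the at most $M$ sets $K$ with $|K|\le u$, let
\begin{equation}
G_K=\bigwedge_{j\in K}\hat\beta_j\wedge\bigwedge_{j\notin K}\neg\hat\beta_j,
\end{equation}
the indicator that the circuit outputs $K$. Regard each $G_K$ as an additional gate. Order the inputs of every gate, and let $\Fc$ consist of all {\em prefixes}, i.e., the AND or OR (as appropriate) of the first $i$ inputs of a gate, for every $i\ge1$. Then $|\Fc|\le s+pM$. Each member of $\Fc$, taken by itself, has a circuit of size at most $s+p$ and depth at most $d+1$.

Let $\Bc$ be the event that $\partial_Jg\ne0$ for some $g\in\Fc$ and some $J\subseteq S$ with $t<|J|\le2t$. Apply \eqref{eq:com} with $F=\sum_{g\in\Fc}\ind\{\partial_Jg\ne0\}$, sum over $J$, and use Lemma \ref{lem:infl} for one function at a time. Since $4z\le\frac12$, this gives
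\begin{equation}
\PP[\Bc\cap\Gc]\le\sum_{r>t}e^hz^{2r}\cdot2(s+pM)\Big(\frac4z\Big)^r\le2e^h(s+pM)(4z)^t. \label{eq:bad}
\end{equation}

Define the {\em degree} of $g$ to be the degree of the multilinear polynomial $I\mapsto g(\Uv^I)$ on subsets $I\subseteq S$. We claim that outside $\Bc$, every $g\in\Fc$ has degree at most $t$. Leaves have degree at most one, and negation does not increase the degree. Proceed through the gates in topological order, and through the prefixes of each gate in order. A first prefix is an input wire that has already been treated. Any later prefix has the form $g'g''$ or $g'+g''-g'g''$, where $g'$ and $g''$ have degree at most $t$ by induction. Its degree is therefore at most $2t$. Its coefficients of degree $t+1,\dotsc,2t$ vanish because $\Bc$ does not occur, and the claim follows.

{\em Step 3 (Small subsets do not produce a good list).} Suppose that $\Bc$ does not occur and that $\hat S=K$, where $|K|\le u$ and $|K\cap S|\ge2v$. Then $G_K(\Uv^S)=1$, and $G_K$ has degree at most $t$. By \eqref{eq:mobius}, some $J\subseteq S$ with $|J|\le t$ has $\partial_JG_K\ne0$. For this $J$, the quantity
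\begin{equation}
F_J=\sum_{|K|\le u}\ind\{\partial_JG_K\ne0\}\,\ind\{|K\cap S|\ge2v\}
\end{equation}
is at least one.

Under $\bar\EE_J$, the two indicators in each term are independent. If $r=|J|\le v$, the second one requires at least $v$ elements of $K\setminus J$ to fall in the uniform set $S\setminus J$. This has probability at most $\binom uv(k/p)^v\le(\frac{euk}{vp})^v$. If $r>v$, we bound the second indicator by one. The functions $G_K$ sum to at most one, so Lemma \ref{lem:infl} applies to all of them together. Combining it with \eqref{eq:com},
\begin{align}
\sum_{|J|\le t}\EE\big[\ind\{J\subseteq S\}\ind_\Gc\,F_J\big]
&\le2e^hM^{bz}\bigg(\Big(\frac{euk}{vp}\Big)^v\sum_{r\le v}(4z)^r+\sum_{r>v}(4z)^r\bigg)\\
&\le4e^hM^{bz}\Big(\Big(\frac{euk}{vp}\Big)^v+(4z)^v\Big). \label{eq:list}
\end{align}
The theorem follows by adding \eqref{eq:bad} and \eqref{eq:list}, multiplying by $2^a$, and adding $\PP[\Gc^c]$.
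\end{proof}

\subsection{Asymptotic Analysis}

Identifying one defective takes about $\log\frac pk$ nats. The hypothesis below says that a small linear number of defectives supply strictly less than this per item.

\begin{thm} \label{thm:asymp} {\em (Asymptotic converse, general models)}
In the model of Section \ref{sec:notation}, with $k\to\infty$ and $k\le p^\theta$, suppose that there are constants $\lambda,\tau,\delta\in(0,1]$ and a choice of $Q$ such that
\begin{equation}
\EE\big[e^{\lambda\imath_J}\,\big|\,J\subseteq S\big]\le p^{o(k)}\Big(\frac{p^{1-\delta}}k\Big)^{\lambda|J|} \label{eq:renyi}
\end{equation}
uniformly over $|J|\le\tau k$. Then there is $\eta>0$, depending only on $(\lambda,\tau,\delta,\theta,\alpha,L)$, such that for all large $p$, every $\eta$-shallow decoder has $\PP[\Wc]\le p^{-\eta k}$.
\end{thm}
\begin{proof}
Decreasing $\delta$ preserves \eqref{eq:renyi}, so assume $\delta\le1-\theta$. Define the constants
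\begin{equation}
\omega=\frac{\delta\tau}{40L},\qquad\kappa=\frac{\delta\omega\alpha}8,\qquad\eta=\frac{\lambda\kappa}4,
\end{equation}
noting that $\kappa\le\delta\tau/320$. In Theorem \ref{thm:nonasymp}, we will take
\begin{equation}
t=\Big\lfloor\frac{\tau k}2\Big\rfloor,\quad u=\lceil2\omega Lk\rceil,\quad v=\Big\lfloor\frac{\omega\alpha k}4\Big\rfloor,\quad h=\frac\kappa3k\log p,\quad z=p^{-\delta/2}.
\end{equation}

We first shorten the list. Let $R$ contain each item independently with probability $\omega$. Given $\Wc$, binomial concentration shows that $|\hat S\cap R|\le u$ and $|\hat S\cap R\cap S|\ge2v$ with probability at least $\frac12$, for large $p$. For fixed $R$, the set $\hat S\cap R$ is the output of an $(s,d,a)$-decoder, obtained by setting the outputs outside $R$ to zero. Hence $\PP[\Wc]$ is at most twice the right-hand side of \eqref{eq:nonasymp}.

For large $p$, we have $c_0\le\log(s+p)$, and \eqref{eq:shallow} gives $b\le p^{2\eta}$. Thus $bz\to0$, so $z$ is admissible and $M^{bz}=p^{o(k)}$. Markov's inequality, \eqref{eq:renyi} and a union bound over the subsets of $S$ give
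\begin{equation}
\PP[\Gc^c]\le2^kp^{o(k)}e^{-\lambda h}=p^{-\lambda\kappa k/3+o(k)}.
\end{equation}
The remaining factors satisfy
\begin{align}
(s+pM)(4z)^t&\le p^{\delta\tau k/20-\delta\tau k/4+o(k)}\le p^{-\kappa k+o(k)},\\
(4z)^v&=p^{-\kappa k+o(k)},\\
\Big(\frac{euk}{vp}\Big)^v&\le p^{-(1-\theta)v+o(k)}\le p^{-\kappa k+o(k)},\\
2^ae^h&\le p^{2\kappa k/3}.
\end{align}
Altogether, $\PP[\Wc]\le p^{-\lambda\kappa k/3+o(k)}\le p^{-\eta k}$, uniformly over the decoders in question.
\end{proof}

\subsection{Applications to Specific Models} \label{sec:apps}

\noindent{\bf \underline{General noise models}:} We now return to group testing as in Section \ref{sec:setup}, and prove our main result.

\begin{thm} \label{thm:main} {\em (Optimality of separate decoding)}
Fix $\epsilon\in(0,1)$, and consider any homogeneous design with
\begin{equation}
n\le(1-\epsilon)\nsep.
\end{equation}
There is $\eta>0$, depending only on $(W,\nu,\theta,\epsilon,\alpha,L)$, such that for all large $p$, every $\eta$-shallow decoder satisfies
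\begin{equation}
\PP\big[|\hat S|\le Lk,\ |\hat S\cap S|\ge\alpha k\big]\le p^{-\eta k}.
\end{equation}
\end{thm}
\begin{proof}
We verify \eqref{eq:renyi} with $Q(\yv)=\prod_iP_0(y^{(i)})$. Let $\lambda\le1$, $\tau\le\frac14$, $|J|=r\le\tau k$ and $m=rq$. Applying \eqref{eq:hom} to the $k-r$ defective columns outside $J$ gives
\begin{equation}
P^{(r)}(\yv|\xv_J)\le A^{k-r}\prod_{i=1}^nw_{c_i}(y^{(i)};kq-m),\qquad c_i=\sum_{j\in J}x_j^{(i)}.
\end{equation}
Applying it to the columns in $J$ as well, we obtain
\begin{equation}
\EE\big[e^{\lambda\imath_J}\,\big|\,J\subseteq S\big]=\sum_{\xv_J,\yv}\mu^r(\xv_J)\frac{P^{(r)}(\yv|\xv_J)^{1+\lambda}}{Q(\yv)^\lambda}\le A^{2k}\Psi^n, \label{eq:rows}
\end{equation}
where
\begin{equation}
\Psi=\sum_{c\ge0}\Po(c;m)f_c(kq-m),\qquad f_c(x)=\sum_y\frac{w_c(y;x)^{1+\lambda}}{P_0(y)^\lambda}.
\end{equation}
For large $p$, the argument $kq-m=\nu-m+o(1)$ lies in $[\nu/2,2\nu]$. On this interval, we have the following:
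\begin{itemize}
\item The function $f_0$ is smooth, since $w_0>0$. It satisfies $f_0(\nu)=1$ and $f_0'(\nu)=(1+\lambda)\sum_y(P_1(y)-P_0(y))=0$. Hence $f_0(kq-m)=1+O(m^2)+o(1)$.
\item The function $f_1$ is Lipschitz, and $f_1(\nu)=1+\psi(\lambda)$ with $\psi$ as in \eqref{eq:psi}. Hence $f_1(kq-m)=1+\psi(\lambda)+O(m)+o(1)$.
\item Every $f_c$ is at most $1/\min_yP_0(y)$, so the terms with $c\ge2$ contribute $O(m^2)$.
\end{itemize}
It follows that $\Psi\le1+m\psi(\lambda)+Cm^2+o(1)$, uniformly in $r$, where $C$ depends only on $(W,\nu,\lambda)$.

Choose $\lambda$ so that $\psi(\lambda)\le(1+\frac\epsilon4)\lambda D$, and then $\tau$ so that $2C\nu\tau\le\frac\epsilon4\lambda D$. Since $m\le2\nu\tau$ and $nqD\le(1-\epsilon+o(1))\log\frac pk$, the logarithm of \eqref{eq:rows} is at most
\begin{equation}
\Big(1+\frac\epsilon2\Big)\lambda r\,nqD+o(k\log p)\le\Big(1-\frac\epsilon2\Big)\lambda r\log\frac pk+o(k\log p).
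\end{equation}
This is \eqref{eq:renyi} with $\delta=\epsilon(1-\theta)/2$, and Theorem \ref{thm:asymp} applies.
\end{proof}

\noindent{\bf \underline{Noiseless model}:} Here $P_1(1)=1$ and $P_0(1)=1-e^{-\nu}$. Thus $\nu D=-\nu\log(1-e^{-\nu})$, which has maximum $(\log2)^2$ at $\nu=\log2$.

\begin{cor} \label{cor:noiseless} {\em (Noiseless converse)}
In the noiseless model, under a homogeneous design with any $\nu>0$, the conclusion of Theorem \ref{thm:main} holds whenever
\begin{equation}
n\le\frac{k\log\frac pk}{(\log2)^2}(1-\epsilon).
\end{equation}
\end{cor}

For comparison, a circuit of constant depth and size $p^{O(k)}$ can list the $k$-sets in a random order and output the first one that is consistent with $\Yv$. This is a sample from the posterior of $S$, so it achieves partial recovery whenever any decoder does. Take Bernoulli testing with $\nu=\log2$, a fixed large depth, $n=ck\log_2\frac pk$ with $1<c<\frac1{\log2}$, and $k=\Theta(p^\theta)$ with $\theta$ sufficiently small. By \cite{SC16} and Corollary \ref{cor:noiseless}, the least size of a successful circuit is then $p^{\Theta(k)}$. For $c>\frac1{\log2}$, it is $p^{O(1)}$ by Theorem \ref{thm:ach}.

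\medskip
\noindent{\bf \underline{Symmetric noise model}:} Here $P_1(0)=\rho$ and $P_0(0)=\rho\star e^{-\nu}$, where $x\star y=x(1-y)+y(1-x)$. Writing $D_2$ for the binary KL divergence, Theorems \ref{thm:ach} and \ref{thm:main} give the following.

\begin{cor} {\em (Symmetric noise, sharp threshold)}
In the symmetric noise model, under a homogeneous design, the threshold for shallow decoders is
\begin{equation}
\nsep=\frac{k\log\frac pk}{\nu D_2(\rho\|\rho\star e^{-\nu})},
\end{equation}
for both weak and partial recovery. For $\nu=\log2$, the denominator is $(\log2)(\log2-H_2(\rho))$.
\end{cor}

\noindent{\bf \underline{Sparse linear regression}:} Theorem \ref{thm:asymp} is not tied to binary measurements. Let $\Xv$ have i.i.d.~$N(0,1)$ entries, and let $\Yv$ be $\sum_{j\in S}\Xv_j$ plus i.i.d.~$N(0,\sigma^2)$ noise, where $\sigma$ may depend on $p$.

\begin{cor} {\em (Linear model, sharp threshold)}
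Fix $\epsilon\in(0,1)$, and let $n^*=2(k+\sigma^2)\log\frac pk$. If $n\le(1-\epsilon)n^*$, the conclusion of Theorem \ref{thm:asymp} holds. If $n\ge(1+\epsilon)n^*$, separate decoding achieves partial recovery with probability $1-o(1)$.
\end{cor}
\begin{proof}
Let $Q$ be the law of $\Yv$, and put $x=|J|/(k+\sigma^2)\le\tau$. The information density of one row is distributed as $-\frac12\log(1-x)+\sqrt x\,G_1G_2$, with $G_1,G_2$ independent standard normals. Hence
\begin{equation}
\EE\big[e^{\lambda\imath_J}\,\big|\,J\subseteq S\big]=(1-x)^{-\lambda n/2}(1-\lambda^2x)^{-n/2}\le\exp\Big(\frac{\lambda(1+\lambda)nx}{2(1-\tau)}\Big).
\end{equation}
For $\lambda=\tau=\frac\epsilon4$ and $n\le(1-\epsilon)n^*$, this is at most $(p/k)^{(1-\epsilon/2)\lambda|J|}$, which gives \eqref{eq:renyi}.

For the second claim, compare $\langle\Xv_j,\Yv\rangle/\|\Yv\|$ with $\sqrt{(2+\epsilon)\log(p/k)}$. Given $\Yv$, the statistic is standard normal for $j\notin S$, so the false positive probability is $o(k/p)$. For $j\in S$, it is normal with variance at most one and mean $\|\Yv\|/(k+\sigma^2)$. With high probability this mean is at least $\sqrt{(2+2\epsilon-o(1))\log(p/k)}$, so the false negative probability is $o(1)$.
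\end{proof}

\section{Conclusion}

We have shown that under the standard random designs, the number of tests required by separate decoding of items is also required by every bounded-depth decoder, up to sizes that at low sparsity are of the order of exhaustive search. Within this model of computation, the factor $\log2$ found in \cite{SC18} can be removed by changing the design, but not by changing the decoder.

Two questions remain open. The first is to allow a polynomial number of majority gates at all sparsity levels. Depth enters our proof only through Lemma \ref{lem:tal}, and that lemma fails for majority. The second is to allow the wiring of the circuit to depend arbitrarily on $\Xv$, as would be natural when one design is preprocessed and then used many times.

\appendix[The Standard Designs Are Homogeneous]

Recall that $n=O(k\log p)$ and $k\to\infty$.

{\bf Bernoulli design.} Let the entries be i.i.d.~Bernoulli$(q_0)$ with $kq_0\to\nu$, and put $q=q_0/(1-q_0)$. On $\{0,1\}$, the Bernoulli mass function equals $(1-q_0)e^q\,\Po(\cdot\,;q)$. Hence \eqref{eq:hom} holds with $A=e^{n(q-q_0)}=e^{O(n/k^2)}=p^{o(1)}$.

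{\bf Constant column weight.} Let each column be uniform among the vectors of weight $\Delta$, where $k\Delta/n\to\nu$, so that $\Delta=O(\log p)$. This is a Bernoulli$(\Delta/n)$ column conditioned on having weight $\Delta$. That weight has mean and mode $\Delta$ and variance at most $\Delta$, so by Chebyshev's inequality the conditioning event has probability $\Omega(\Delta^{-1/2})$. The law $\mu$ is therefore at most $O(\sqrt\Delta)$ times that of a Bernoulli design, and \eqref{eq:hom} follows.

{\bf Near-constant column weight.} Here each item draws $\Delta$ tests with replacement \cite{JAS19}, again with $k\Delta/n\to\nu$. If the number of draws were Poisson with mean $\Delta$, the entries would be i.i.d.~Bernoulli$(1-e^{-\Delta/n})$. Conditioning on exactly $\Delta$ draws again costs a factor $O(\sqrt\Delta)$.

\end{document}
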